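# Uniqueness and existence of conical shrinking ends for homogeneous curvature flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a smooth symmetric curvature function, homogeneous of degree $\alpha>-1$. We prove that a regular cone along which $F$ is elliptic has at most one self-shrinking end $C^2$-asymptotic to it. For the $r$-mean curvature flow this answers a question of Alencar, Batista and Silva Neto, who treated cones whose links have constant principal curvatures. For smooth speeds of degree one it removes the smallness hypothesis from a theorem of Guo. We also construct ends over all elliptic isoparametric cones and over a dense set of elliptic cones, and we treat several non-elliptic cases.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$. A *speed* is a smooth symmetric function $F$ on an open symmetric cone $\Omega\subset\mathbb R^n$, positively homogeneous of degree $\alpha>-1$. Put $q=\alpha+1$. The main example is the elementary symmetric function $S_r$, with $\Omega=\mathbb R^n$. Its Gårding cone is $\Gamma_r=\{S_1>0,\dots,S_r>0\}$.

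A hypersurface in $\mathbb R^{n+1}$ with position $X$, unit normal $N$ and shape operator $A=-dN$ is a *shrinker* if
$$F(A)=-\langle X,N\rangle. \tag{1.1}$$
The equation $F(A)=c\langle X,N\rangle$ with $c<0$ reduces to (1.1) by a dilation.

A *link* is a smooth closed connected embedded hypersurface $M\subset\mathbb S^n$ with a chosen unit normal $\nu$. Let $h$ be its metric, $K=-d\nu$ its shape operator, and $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ its principal curvatures. The cone $\mathcal C$ over $M$ has principal curvatures $\rho^{-1}(0,\kappa)$ at radius $\rho$. We call $\mathcal C$, or $M$, **elliptic** if at every point of $M$
$$(0,\kappa)\in\Omega\qquad\text{and}\qquad \partial_iF(0,\kappa)>0\quad(1\le i\le n).$$

An *end over $\mathcal C$* is a normal graph
$$X_u(t,\theta)=e^t\big(\theta+u(t,\theta)\nu(\theta)\big),\qquad (t,\theta)\in Z_T:=[T,\infty)\times M,$$
oriented so that $\langle N,\nu\rangle>0$. We write $\nabla$ for the connection of $dt^2+h$.

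The end is *$C^\ell$-asymptotic* to $\mathcal C$ if $u\in C^\ell$ and $\nabla^ju\to0$ uniformly as $t\to\infty$, for $0\le j\le\ell$. With $\rho=e^t$ and $f=\rho u$, this is the usual condition $|\nabla_{\mathcal C}^jf|=o(\rho^{1-j})$. For $\ell=\infty$ it is the multiplicity-one hypothesis of [ABS].

### 1.2 Previous results

For $F=S_1$, Wang [W] proved that every regular cone has at most one smoothly asymptotic shrinking end. Bernstein [Be] gave an elliptic proof. Khan [Kh] extended the theorem to higher codimension, and Liu [Liu] to cones $\mathcal C\times\mathbb R^k$.

For nonlinear speeds, the best uniqueness results known to me are the following.

* Guo [G1, Theorem 2.5] treats speeds of degree one and $C^5$-asymptotic ends, under a smallness condition. The covariant derivative of $\partial F/\partial A$ on a fixed annulus of the cone must be at most $6^{-4}$ times the cube of the ellipticity constant.
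* Alencar, Batista and Silva Neto [ABS] treat $S_r$, $1\le r\le n-1$, and $C^\infty$-asymptotic ends. Their main theorem covers circular cones. They extend it to links with *constant* principal curvatures satisfying $(0,\kappa)\in\Gamma_r$.

It is asked in [ABS, §9] whether uniqueness holds for every *strictly $r$-admissible* cone, meaning that $(0,\kappa)\in\Gamma_r$ everywhere.

Ends over circular cones were constructed in [KM], [G2] and [ABS]. Chang and Spruck [CS] constructed ends over isoparametric cones for $F=S_1$. For $S_r$ with $r\ge2$, existence over products of spheres is stated as open in [ABS, §7].

### 1.3 New results

**Theorem 1 (uniqueness).** *Let $F$ be any speed and $\mathcal C$ any elliptic cone. Two shrinking ends that are $C^2$-asymptotic to $\mathcal C$ coincide outside a compact set.*

**Corollary 2.** *Let $F=S_r$ with $1\le r\le n-1$. The conclusion of Theorem 1 holds for every strictly $r$-admissible cone. More generally, it holds whenever $(0,\kappa)\in\overline{\Gamma_r}$ and $\operatorname{rank}K\ge r$ at every point.*

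This answers the question of [ABS]. Theorem 1 also applies to all positive powers of $S_r$ and of $S_r/S_l$, $l<r$, over strictly $r$-admissible cones.

Combined with a known parabolic unique continuation theorem, it shows that one ray of the cone determines the end.

**Theorem 3.** *Let two shrinking ends be $C^2$-asymptotic to elliptic cones with links $M_1$ and $M_2$. Suppose that at one point the links have the same normal and contact of infinite order. Then $M_1=M_2$, and the ends coincide outside a compact set.*

Call a link *realized* if some shrinking end is $C^\infty$-asymptotic to its cone.

**Theorem 4 (existence).** *Let $F$ be any speed.*

(a) *Every elliptic link with constant principal curvatures is realized.*

(b) *Realized links are $C^\infty$-dense among elliptic links. So are links that are not realized.*

The last theorem does not assume ellipticity. Part (a) extends the main theorem of [ABS] to $r=n$, where only rotational ends were treated there. Part (c) shows that ellipticity cannot simply be dropped from Theorem 1.

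**Theorem 5.**

(a) *Let $F=S_n$, and let $\Sigma$ be a shrinking end $C^2$-asymptotic to $\mathcal C$. If $\det K>0$ on $M$, or if $A\ge0$ on $\Sigma$, then $\Sigma=\mathcal C$ outside a compact set.*

(b) *Let $F=S_r$ with $1\le r\le n$, and suppose $S_r(0,\kappa)\equiv0$. A $C^\infty$-asymptotic shrinking end with principal curvatures in $\overline{\Gamma_r}$ equals $\mathcal C$ outside a compact set.*

(c) *Let $F$ be any speed. Suppose that $\kappa$ is constant, $(0,\kappa)\in\Omega$ and $\partial_1F(0,\kappa)<0$. Then uncountably many shrinking ends are $C^2$-asymptotic to $\mathcal C$, no two of which coincide outside a compact set.*

For $2\le r\le n-1$, we do not settle the case of cones with curvatures in $\overline{\Gamma_r}$ for which $S_r\not\equiv0$ and the rank drops below $r$ somewhere.

### 1.4 Method

The difference of two ends satisfies, to leading order,
$$w_{tt}+\operatorname{div}_M(k\,d_Mw)-m(\theta)e^{qt}w_t=0 .$$
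The obstacle identified in [ABS] is that the large drift depends on $\theta$. However, the limiting operator has no mixed derivatives, because the radial direction of a cone is principal. We can therefore use a radial multiplier, in the tradition of Rellich and Kato [Ka]. The drift then contributes a positive square and is never differentiated across the link at leading order.

The Carleman weight is also chosen to have bounded slope. It can then be applied to functions known only to decay faster than every power of $\rho$, so no Gaussian decay estimate is needed.

## 2. The equation on the cylinder

Assume that the 2-jet of $u$ is small and that $(0,\kappa)\in\Omega$. For $e\in TM$,
$$e^{-t}\partial_tX_u=\theta+(u+u_t)\nu,\qquad e^{-t}dX_u(e)=(I-uK)e+du(e)\nu .$$
Put $\zeta=(I-uK)^{-1}\nabla^Mu$ and $W=(1+(u+u_t)^2+|\zeta|^2)^{1/2}$. Then
$$N=W^{-1}\big(\nu-(u+u_t)\theta-\zeta\big),\qquad \langle X,N\rangle=-e^tu_t/W .$$

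The induced metric has the form $e^{2t}G$. Since $\langle\nu,WN\rangle=1$, the second fundamental form has the form $e^tW^{-1}(\nabla^2u+B)$. Here $G$ and $B$ are smooth functions of $(\theta,u,\nabla u)$, equal to $I$ and $0\oplus K$ at the zero jet. So the principal curvatures are $e^{-t}$ times the eigenvalues of
$$\hat A=W^{-1}G^{-1/2}(\nabla^2u+B)G^{-1/2}.$$

We regard $F$ as a smooth function of symmetric matrices [Ba]. Its derivative $\dot F$ at a diagonal matrix is $\operatorname{diag}(\partial_iF)$. Equation (1.1) becomes
$$e^{qt}u_t=\mathcal F[u]:=W\,F(\hat A). \tag{2.1}$$
The function $\mathcal F$ is smooth in $(\theta,u,\nabla u,\nabla^2u)$ and does not depend explicitly on $t$. Its derivative with respect to $\nabla^2u$ is $G^{-1/2}\dot F(\hat A)G^{-1/2}$. At the zero jet this derivative is
$$a_\infty=\dot F(0\oplus K),\quad\text{which is block diagonal for }\mathbb R\partial_t\oplus TM. \tag{2.2}$$
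It is positive definite exactly when $\mathcal C$ is elliptic.

If $u$ depends only on $t$, the eigenvalues of $\hat A$ are
$$\frac{u'+u''}{W^3},\qquad \frac{\kappa_i+u+u'}{W(1-u\kappa_i)}\quad(1\le i\le n-1). \tag{2.3}$$
When $\kappa$ is constant, (2.1) for such $u$ is therefore an ordinary differential equation.

As in [W], we use the flow generated by the end. Define the *lift* of a function $v$ on $Z_T$ by
$$\tilde v(t,\theta,s)=v\big(t-q^{-1}\log(-s),\theta\big),\qquad s<0 .$$
Lifting commutes with $\nabla$, and the lift of $e^{qt}v_t$ is $qe^{qt}\tilde v_s$. Hence (2.1) is equivalent to
$$qe^{qt}\tilde u_s=\mathcal F[\tilde u]. \tag{2.4}$$
The graph of $\tilde u(\cdot,\cdot,s)$ is $(-s)^{1/q}\Sigma$, where $\Sigma$ is the graph of $u$.

**Lemma 6.** *Let $u$ be a shrinking end $C^2$-asymptotic to an elliptic cone. Then, for $|t|\le1$ and small $|s|$, the lift $\tilde u$ is smooth up to $s=0$. In particular, the end is $C^\infty$-asymptotic after increasing $T$.*

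*Proof.* For large $t$, equation (2.1) is elliptic at $u$, so $u$ is smooth there [GT, Lemma 17.16]. On $\{|t|\le3,\ -s_0<s<0\}$, the functions $\tilde u,\nabla\tilde u,\nabla^2\tilde u$ extend continuously by zero to $s=0$. By (2.4), $\tilde u_s$ is bounded.

Differentiate (2.4) in a spatial coordinate. Each first spatial derivative of $\tilde u$ solves a uniformly parabolic linear equation with uniformly continuous leading coefficients and bounded right-hand side. Interior $W^{2,1}_p$ estimates [Lie, Ch. VII] hold up to the final time of a cylinder. Apply them on $s\le-\delta$ and let $\delta\to0$. For large $p$, the Sobolev embedding shows that $\nabla\tilde u$ and $\nabla^2\tilde u$ are parabolically Hölder continuous up to $s=0$ on $|t|\le2$.

Interior Schauder estimates [Lie, Ch. IV], applied to the successively differentiated equations, now bound all spatial derivatives on $|t|\le1$. Equation (2.4) bounds the remaining derivatives. Finally, $\nabla^ju(t,\theta)=\nabla^j\tilde u(0,\theta,-e^{-qt})\to0$, because $\tilde u=0$ at $s=0$. ∎

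Write $v=O_\infty(e^{-\sigma t})$ if $\nabla^jv=O(e^{-\sigma t})$ for every $j\ge0$. Call $v$ *flat* if this holds for every $\sigma$. For $S_r$, the next lemma and its proof are in [ABS, §7].

**Lemma 7.** *Let $u_1,u_2$ be $C^\infty$-asymptotic solutions of (2.1) over a cone with $(0,\kappa)\in\Omega$. Then $w=u_1-u_2$ is flat and satisfies*
$$e^{qt}w_t=a^{ij}\nabla_{ij}w+b^i\nabla_iw+cw,\qquad a=a_\infty+O_\infty(e^{-qt}),\quad b,c=O_\infty(1). \tag{2.5}$$

*Proof.* If $v\to0$ and $v_t=O_\infty(e^{-\sigma t})$ with $\sigma>0$, integration from infinity gives $v=O_\infty(e^{-\sigma t})$. Since $\mathcal F[u_i]=O_\infty(1)$, we get $u_i=O_\infty(e^{-qt})$.

Subtracting the two equations gives (2.5), with the operator $\int_0^1D\mathcal F[u_2+\tau w]\,d\tau$ on the right. If $w=O_\infty(e^{-\sigma t})$, then (2.5) and integration give $w=O_\infty(e^{-(\sigma+q)t})$. Iterating proves flatness. ∎

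## 3. A Carleman estimate

Let $(M,h)$ be any closed Riemannian manifold, and let $q>0$. On $Z_{T_0}$ we are given a smooth function $m$, a smooth vector field $y$, and a smooth symmetric contravariant 2-tensor $k$. Both $y$ and $k$ are tangent to the slices $\{t\}\times M$. Assume that for some $\Lambda\ge1$,
$$\Lambda^{-1}\le m\le\Lambda,\qquad k\ge\Lambda^{-1}h^{-1},\qquad |k|+|\nabla k|+|\nabla m|\le\Lambda, \tag{3.1}$$
$$|y|+|\nabla y|+|\partial_tk|+|\partial_tm|\to0\quad\text{uniformly as }t\to\infty. \tag{3.2}$$
The angular derivatives of $m$ and $k$ need not be small. Put
$$Y=\partial_t+y,\qquad E=e^{qt},\qquad Pw=Y(Yw)+\operatorname{div}_M(k\,d_Mw)-mE\,Yw .$$

For $\lambda\ge1$, let $\phi=\phi_\lambda(t)$ be any primitive of
$$\mu=\lambda\Big(\frac{E}{\lambda+E}\Big)^{1/2}.$$
For $t\ge0$ we have
$$\sqrt{\lambda/2}\le\mu\le\lambda,\qquad \mu'=\frac q2\,\frac{\lambda}{\lambda+E}\,\mu . \tag{3.3}$$
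Set $\varepsilon=q/(8\Lambda^2)$ and $d\omega=e^{-\varepsilon t}\,dt\,d\mathrm{vol}_h$.

**Proposition 8.** *There are $T_1\ge\max(T_0,0)$ and $C_*$ such that, for all $\lambda\ge1$ and all $w\in C_c^\infty((T_1,\infty)\times M)$,*
$$\int e^{2\phi}\big(w^2+|\nabla w|^2\big)\,d\omega\le C_*\int e^{2\phi}e^{-qt}|Pw|^2\,d\omega. \tag{3.4}$$

*Proof.* All constants and all choices of $T_1$ below are independent of $\lambda$.

*Step 1: an identity.* Let $v=e^\phi w$ and $V=\mu^2+m\mu E$. Since $Y\phi=\mu$,
$$e^\phi Pw=Y(Yv)+\operatorname{div}_M(k\,d_Mv)-(2\mu+mE)Yv+Vv-\mu'v. \tag{3.5}$$
For compactly supported $\psi$,
$$\int Y\psi\,d\omega=\int\beta\psi\,d\omega,\qquad \beta:=\varepsilon-\operatorname{div}_My .$$

Let $k_Y$ be the Lie derivative of $k$ along $Y$. Since $Yt=1$ and $k(dt,\cdot)=0$, it is tangent to the slices. Its components are
$$k_Y^{ab}=\partial_tk^{ab}+y^c\nabla_ck^{ab}-k^{cb}\nabla_cy^a-k^{ac}\nabla_cy^b ,$$
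and it satisfies $2k(dv,d(Yv))=Y\big(k(dv,dv)\big)-k_Y(dv,dv)$. Integration by parts therefore gives
$$\begin{aligned}
-2\int Y(Yv)\,Yv\,d\omega&=-\int\beta\,(Yv)^2\,d\omega,\\
-2\int\operatorname{div}_M(k\,d_Mv)\,Yv\,d\omega&=\int(\beta k-k_Y)(dv,dv)\,d\omega,\\
-2\int Vv\,Yv\,d\omega&=\int(YV-\beta V)\,v^2\,d\omega .
\end{aligned}$$
Multiplying (3.5) by $-2Yv$ and integrating, we obtain
$$\begin{aligned}
-2\int e^\phi Pw\,Yv\,d\omega=\int\Big[&(4\mu+2mE-\beta)(Yv)^2+(\beta k-k_Y)(dv,dv)\\
&+(YV-\beta V)v^2+2\mu'v\,Yv\Big]d\omega .
\end{aligned}\tag{3.6}$$

*Step 2: positivity.* By (3.1) and (3.2), we have $\beta\to\varepsilon$, $k_Y\to0$ and $Ym\to0$. Choose $T_1$ so that on $Z_{T_1}$
$$\frac\varepsilon2\le\beta\le2\varepsilon,\qquad \beta k-k_Y\ge\frac{\varepsilon}{4\Lambda}h^{-1},\qquad |Ym|\le\frac q{8\Lambda},\qquad mE\ge\beta .$$

Put $\Theta=\mu(\mu+E)$. By (3.3),
$$\mu^2=\frac{\lambda}{\lambda+E}\,\mu^2+\frac{\mu}{\lambda+E}\,\mu E\le\frac2q\,\mu\mu'+\mu E .$$
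Thus $\Theta\le\frac2q\mu\mu'+2\mu E$. Since $\mu'\ge0$,
$$YV=2\mu\mu'+m(\mu'+q\mu)E+(Ym)\mu E\ge\Big(\frac q{2\Lambda}-\frac q{8\Lambda}\Big)\Theta .$$
Also $\beta V\le2\varepsilon\Lambda\Theta=\frac q{4\Lambda}\Theta$. Hence
$$YV-\beta V\ge\frac q{8\Lambda}\Theta .$$

The last term of (3.6) satisfies
$$|2\mu'v\,Yv|\le q\mu|v||Yv|\le\mu(Yv)^2+\frac{q^2}{4E}\Theta v^2 .$$
Increase $T_1$ so that $q^2/(4E)\le q/(16\Lambda)$. Then the right side of (3.6) is at least $c_0I$, where $c_0>0$ and
$$I=\int\big[(\mu+E)(Yv)^2+|d_Mv|^2+\Theta v^2\big]\,d\omega .$$

*Step 3: conclusion.* By Cauchy–Schwarz, the left side of (3.6) is at most $2I^{1/2}\big(\int e^{2\phi}E^{-1}|Pw|^2d\omega\big)^{1/2}$. So
$$I\le4c_0^{-2}\int e^{2\phi}E^{-1}|Pw|^2\,d\omega .$$
Finally, $e^\phi d_Mw=d_Mv$ and $e^\phi w_t=Yv-dv(y)-\mu v$, while $\Theta\ge\mu^2\ge\frac12$. So the left side of (3.4) is at most a constant times $I$. ∎

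**Corollary 9.** *If $w$ is smooth and flat and $|Pw|\le C_0(|w|+|\nabla w|)$, then $w=0$ for all large $t$.*

*Proof.* Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose $T>T_1$ with $3C_*C_0^2e^{-qT}\le\frac12$. Put $w_1=\chi(t-T)w$ and normalize $\phi(T+1)=0$.

For fixed $\lambda$, the weight $\phi$ grows at most linearly, and the coefficients of $P$ are $O(e^{qt})$. Since $w_1$ is flat, a cutoff at infinity shows that (3.4) holds for $w_1$, with both sides finite. Moreover,
$$|Pw_1|\le C_0(|w_1|+|\nabla w_1|)+C_1\mathbf 1_{\{T\le t\le T+1\}} .$$
The first term is absorbed into the left side of (3.4) by the choice of $T$. On the support of the second we have $\phi\le0$. Hence $\int e^{2\phi}w_1^2\,d\omega\le C_2$, with $C_2$ independent of $\lambda$.

By (3.3), $\phi\ge\sqrt{\lambda/2}$ on $Z_{T+2}$. Letting $\lambda\to\infty$ gives $w=0$ there. ∎

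## 4. Uniqueness

### Proof of Theorem 1

By Lemmas 6 and 7, the difference $w$ of the two graph functions is flat and solves (2.5). For large $t$, define
$$m=\frac1{a(dt,dt)},\qquad Y=m\,a(dt,\cdot)=\partial_t+y,\qquad k=m\,a-Y\otimes Y .$$
Then $dt(y)=0$ and $k(dt,\cdot)=0$.

By (2.2) and (2.5), we have $y=O_\infty(e^{-qt})$. Also, $m$ and $k$ differ by $O_\infty(e^{-qt})$ from a positive function and a positive definite tensor on $M$, respectively. So (3.1) and (3.2) hold. Furthermore,
$$m\,a^{ij}\nabla_{ij}w=\nabla^2w(Y,Y)+k^{ab}\nabla_{ab}w=Y(Yw)+\operatorname{div}_M(k\,d_Mw)+O(|\nabla w|).$$
Since $e^{qt}y$ is bounded, we also have
$$me^{qt}w_t=me^{qt}Yw+O(|\nabla w|).$$
Multiplying (2.5) by $m$ therefore gives $|Pw|\le C_0(|w|+|\nabla w|)$. Corollary 9 finishes the proof. ∎

### Proof of Corollary 2

If $S_r(0,\kappa)>0$, then $\operatorname{rank}K\ge r$. So it suffices to prove the second statement, for which we check that the cone is elliptic. This is clear for $r=1$. For $r\ge2$ we use an algebraic argument of the kind in Hounie–Leite [HL].

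Let $x\in\overline{\Gamma_r}$, and let $x'$ be $x$ with its $i$th entry removed. A standard property of Gårding cones gives $S_j(x')\ge0$ for $j\le r-1$. In particular, $\partial_iS_r(x)=S_{r-1}(x')\ge0$.

Suppose $S_{r-1}(x')=0$. Then $S_r(x')=S_r(x)\ge0$, and Newton's inequality gives $S_{r-2}(x')S_r(x')\le0$. So $S_{r-2}(x')$ or $S_r(x')$ also vanishes.

If a real-rooted polynomial has two consecutive vanishing coefficients, then by Rolle's theorem all its coefficients of lower degree vanish. Applying this to $\prod_{j\ne i}(z+x_j)$ gives $S_j(x')=0$ for all $j\ge r-1$. Thus $x'$ has at most $r-2$ nonzero entries, and $x$ has at most $r-1$. For $x=(0,\kappa)$ this contradicts the rank hypothesis. ∎

### Proof of Theorem 3

We use the following consequence of the doubling inequality of Escauriaza, Fernández and Vessella [EFV, Theorem 2(1)], stated after reversing time and rescaling.

> Let $g$ be smooth on $B_\delta(0)\times(-\delta,0]$ and satisfy $|g_s-\partial_i(a^{ij}\partial_jg)|\le C(|g|+|Dg|)$, where $a$ is Lipschitz and uniformly elliptic. If $g(\cdot,0)$ vanishes to infinite order at $0$, then it vanishes near $0$.

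Let $J\subset M_1\cap M_2$ be the set of points where the links have the same normal and contact of infinite order. It is closed and nonempty.

Fix $p\in J$ and call the ends $\Sigma_1,\Sigma_2$. By Lemma 6, near $p$ and for small $|s|$, the hypersurfaces $(-s)^{1/q}\Sigma_i$ are graphs of functions $f_i(x,s)$ over the common tangent plane of the cones. These functions are smooth up to $s=0$, and $f_i(\cdot,0)$ describes the $i$th cone. By (1.1), both solve
$$qf_s=\sqrt{1+|Df|^2}\;F(A_f).$$

Their spatial 2-jets agree at $(0,0)$, and the right side is elliptic at that jet. So on a small cylinder $g=f_1-f_2$ solves a linear uniformly parabolic equation with smooth coefficients. The quoted result shows that the cones agree near $p$.

Hence $J$ is open in both links. By connectedness, $M_1=J=M_2$ with the same normal, and Theorem 1 applies. ∎

## 5. Existence: proof of Theorem 4

We perturb an approximate solution so that its error vanishes near infinity. This adapts the device used by Hamilton [H, §5] for short-time existence.

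### 5.1 Approximate solution and function spaces

Let $M$ be elliptic, and put
$$\Phi(u)=e^{qt}u_t-\mathcal F[u],\qquad u_0=-q^{-1}e^{-qt}\mathcal F[0],\qquad R=\Phi(u_0)=\mathcal F[0]-\mathcal F[u_0].$$
Since $\tilde u_0=q^{-1}se^{-qt}\mathcal F[0]$, the lift $\tilde R$ is smooth up to $s=0$ and vanishes there.

The linearization of $\Phi$ at $u_0$ is $\mathcal L=e^{qt}\partial_t-L$, where $L=D\mathcal F[u_0]$. For large $T$, the operator $L$ is uniformly elliptic on $Z_T$, with coefficients bounded independently of $T$. The lifts of its coefficients are smooth up to $s=0$.

Fix an integer $\ell\ge0$, and let $Q=[0,1]\times M\times[-e^{-qT},0)$. A function on $Z_T$ is determined by its lift on $Q$. Define Banach spaces $\mathcal X$ and $\mathcal Y$ of functions on $Z_T$ by the parabolic Hölder norms
$$\|v\|_{\mathcal X}=\sum_{j\le\ell}\|\nabla^j\tilde v\|_{C^{5/2,\,5/4}(Q)},\qquad \|g\|_{\mathcal Y}=\sum_{j\le\ell}\|\nabla^j\tilde g\|_{C^{1/2,\,1/4}(Q)} .$$

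The lift of $\Phi(u)$ is $qe^{qt}\tilde u_s-\mathcal F[\tilde u]$. So $\Phi$ is a $C^1$ map from a neighborhood of $u_0$ in $\mathcal X$ to $\mathcal Y$. Each $v\in\mathcal X$ has a limit $v_\infty=\lim_{t\to\infty}v(t,\cdot)$, and
$$\|v_\infty\|_{C^{\ell+2}(M)}\le C\|v\|_{\mathcal X}. \tag{5.1}$$

**Lemma 10.** *Let $T$ be large. For each $g\in\mathcal Y$ there is $v\in\mathcal X$ with $\mathcal Lv=g$ and $\sup|v|\le4q^{-1}e^{-qT}\sup|g|$.*

*Proof.* The function $\psi=2e^{-qT}-e^{-qt}$ is positive on $Z_T$, and for large $T$
$$\mathcal L\psi=q+O(e^{-qT})\ge q/2 .$$
A positive strict supersolution gives the comparison principle for $\mathcal L$ on each $[T,T']\times M$. By the Fredholm alternative, $\mathcal Lv=g$ has a solution there with zero boundary values. By comparison, $|v|\le2q^{-1}\psi\sup|g|$.

Let $T'\to\infty$. Elliptic Schauder estimates, including those at $t=T$, give a solution $v\in C^{\ell+2,1/2}_{\rm loc}(Z_T)$ with the stated bound. This controls the $\mathcal X$-norm on any part of $Q$ bounded away from $s=0$.

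The lift is bounded and solves the uniformly parabolic equation $qe^{qt}\tilde v_s-\tilde L\tilde v=\tilde g$ on
$$Q'=[-1,2]\times M\times[-e^{-q(T+1)},0).$$
Lifts are invariant under $(t,s)\mapsto(t+\sigma,e^{q\sigma}s)$, and finitely many overlapping images of $Q$ under these maps cover $Q'$. So $\nabla^j\tilde g\in C^{1/2,1/4}(Q')$ for $j\le\ell$. Interior parabolic Schauder estimates for the equation and its spatial derivatives now control the norm near $s=0$. Thus $v\in\mathcal X$. ∎

### 5.2 Proof of (b)

Let $\chi_\sigma(t)=\chi(t-\sigma)$, with $\chi$ as in Corollary 9. For each $j$, the lift of $\nabla^j(\chi_\sigma R)$ on $Q$ is supported in $|s|\le e^{q(1-\sigma)}$. It is $O(|s|)$ and has bounded $s$-derivative, uniformly in $\sigma$, because $\nabla^j\tilde R=O(|s|)$ and $\partial_s\nabla^j\tilde\chi_\sigma=O(|s|^{-1})$. By interpolation,
$$\|\chi_\sigma R\|_{\mathcal Y}\to0\qquad\text{as }\sigma\to\infty .$$

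Graves's theorem [Gr] states that a $C^1$ map of Banach spaces with surjective derivative at a point sends each neighborhood of that point onto a neighborhood of its image. By Lemma 10 it applies to $\Phi$ at $u_0$. So for each $\eta>0$ there are $\sigma$ and $u\in\mathcal X$ with
$$\|u-u_0\|_{\mathcal X}<\eta,\qquad \Phi(u)=(1-\chi_\sigma)R. \tag{5.2}$$
Then $u$ solves (2.1) for $t\ge\sigma+1$.

For small $\eta$, the regularity argument of Lemma 6 applies, and $\tilde u$ is smooth up to $s=0$ near $t=\frac12$. Hence $u_\infty$ is smooth and $u-u_\infty\to0$ with all derivatives. The blow-downs of the end therefore converge smoothly, with multiplicity one, to the cone over
$$M'=\Big\{\frac{\theta+u_\infty\nu}{\sqrt{1+u_\infty^2}}:\theta\in M\Big\}.$$
By the inverse function theorem, a distant part of the end is a $C^\infty$-asymptotic normal graph over that cone.

Since $(u_0)_\infty=0$, (5.1) gives $\|u_\infty\|_{C^{\ell+2}}\le C\eta$. So for small $\eta$, $M'$ is a realized elliptic link as $C^{\ell+2}$-close to $M$ as we wish. As $\ell$ is arbitrary, realized links are dense.

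Now perturb a realized elliptic link slightly, to a different link that shares an open subset with it. The result is elliptic, and by Theorem 3 it is not realized. So unrealized links are dense too.

### 5.3 Proof of (a)

If $\kappa$ is constant, then $u_0$ depends only on $t$. By (2.3), $\Phi$ and $\mathcal L$ preserve functions of $t$ alone. We repeat the argument in the corresponding subspaces of $\mathcal X$ and $\mathcal Y$. Lemma 10 holds there with the same proof, the Dirichlet problems now being ordinary differential equations.

Solve $\mathcal Lv=L1$ by Lemma 10. For large $T$ we have $\sup|v|\le\frac12$. Then $1+v$ lies in the kernel of $\mathcal L$ and has a nonzero limit at infinity. Subtracting multiples of it shows that $\mathcal L$ is still surjective on the closed subspace $\{v_\infty=0\}$.

This subspace contains $u_0$. Applying Graves's theorem in it gives a solution of (5.2) with $u_\infty=0$, so that $M'=M$. ∎

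## 6. Beyond ellipticity: proof of Theorem 5

**(a)** The function $p=\langle X,N\rangle$ is $C^1$ on $\Sigma$. It satisfies $\nabla^\Sigma p=-AX^\top$, and $p/|X|\to0$ at infinity. Far out, $X^\top\ne0$. Let $d$ be the determinant of the second fundamental form restricted to the orthogonal complement of $X^\top$ in $T\Sigma$. Under either hypothesis, $C^2$-convergence gives
$$0\le d\le C|X|^{1-n}$$
for large $|X|$.

Suppose that $p\not\equiv0$ on $\Sigma\cap\{|X|\ge\rho_0\}$, where $\rho_0$ is large. Then $|p|/|X|$ attains a positive maximum on this set. At the maximum point its gradient is a nonpositive multiple of $X^\top$, whether the point is interior or on the boundary. Hence $\nabla^\Sigma p=\tau pX^\top$ there, with $\tau\le|X|^{-2}$.

So $X^\top$ is a principal direction with curvature $-\tau p$, and (1.1) reads $-\tau p\,d=-p$. This gives
$$1=\tau d\le C\rho_0^{-n-1},$$
which is impossible for large $\rho_0$. Thus $p=0$ far out. Hence $u_t=0$, and so $u=0$, for large $t$.

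**(b)** Here $0$ solves (2.1), so $u$ is flat by Lemma 7. Since $S_r\ge0$ on the end, $p:=u_t\ge0$. Differentiating (2.1) gives
$$(e^{qt}p)_t=Lp,\qquad L=D\mathcal F[u].$$
The coefficients of $L$ are $O_\infty(1)$. Its leading coefficient $a$ is positive semidefinite, because $\dot S_r\ge0$ on $\overline{\Gamma_r}$.

Multiply by $t-T$ and integrate by parts over $Z_T$, with $T\ge0$. Flatness removes the terms at infinity, and we obtain
$$-\int_{Z_T}e^{qt}p=\int_{Z_T}p\,L^*(t-T)+\int_{\{t=T\}}a(dt,dt)\,p\ \ge\ -C\int_{Z_T}(1+t)\,p .$$
Here $L^*$ is the formal adjoint and $C$ is independent of $T$. For large $T$ we have $e^{qt}>C(1+t)$ on $Z_T$. Hence $p=0$ and $u=0$ there.

**(c)** We seek $u=u(t)$. Put $F_0=F(0,\kappa)$ and $\xi=e^{qt}u'-F_0$. By (2.3), the derivative of $\mathcal F$ with respect to $u''$ at the zero jet is $\partial_1F(0,\kappa)<0$. So near that jet, (2.1) is equivalent to $u''=H(u,u',\xi)$, where $H$ is smooth, $H(0)=0$ and $H_\xi(0)<0$. We obtain the system
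$$u'=e^{-qt}(F_0+\xi),\qquad \xi'=q(F_0+\xi)+e^{qt}H(u,u',\xi). \tag{6.1}$$

Choose $\delta>0$ such that $\xi H(0,0,\xi)<0$ for $0<|\xi|\le\delta$. Then choose $\eta,c_1>0$ such that $\mp H(u,u',\pm\delta)\ge c_1$ whenever $|u|,|u'|\le2\eta$.

Let $T$ be large, and take data with $|u(T)|\le\eta$ and $|\xi(T)|<\delta$. As long as $|\xi|\le\delta$, we have $|u'|\le Ce^{-qt}$ and $|u-u(T)|\le\eta/2$. The second equation in (6.1) then prevents $\xi$ from reaching $\pm\delta$.

So the solution exists for all $t\ge T$. Its limit $u_\infty$ depends continuously on the data and lies within $\eta/2$ of $u(T)$. For each $\xi(T)\in(-\delta,\delta)$, the intermediate value theorem gives a value of $u(T)$ with $u_\infty=0$.

For this solution $u,u'\to0$. Given $\delta'\in(0,\delta)$, (6.1) shows that $|\xi|'\le-1$ whenever $t$ is large and $|\xi|\ge\delta'$. Hence $\xi\to0$, and so $u''\to0$. The end is therefore $C^2$-asymptotic to $\mathcal C$. By uniqueness for (6.1), different values of $\xi(T)$ give solutions that agree on no half-line. ∎

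For example, (c) applies to $S_r$ with $r$ even and a circular cone oriented so that $\kappa_i<0$. Reversing the orientation turns these ends into self-expanders.
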